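\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{enumprob}[thm]{Enumeration Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{algo}[thm]{Algorithm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbf P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}

\title[Tuples of lattice polytopes with a given mixed volume]{Counting and enumerating tuples of lattice polytopes\\ with a given mixed volume}
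\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every dimension $d\ge 2$, the number of inclusion-maximal irreducible $d$-tuples of lattice polytopes of normalized mixed volume $m$ is $\exp(\Theta(m^{(d-1)/(d+1)}))$, up to equivalence. This extends the B\'ar\'any--Vershik solution of Arnold's problem from volumes to mixed volumes. For each fixed $d$ we give an algorithm that lists these tuples in time polynomial in their number. We also show that every irreducible tuple of mixed volume $m$ can be moved into the cube $[0,2m-1]^d$. Thus, after a monomial change of variables, an irreducible generic sparse system with $m$ solutions has degree less than $2m$ in each variable, however many variables there are.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and previous results}

Classifications of lattice polytopes usually begin with a finiteness theorem and continue with a search. A finiteness theorem by itself says little about how large the objects are, how many of them there are, or how long the search must take. We answer these three questions for a classification that comes from the Bernstein--Khovanskii--Kouchnirenko theorem.

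\begin{thm}[\cite{Ber75}]\label{T:BKK}
Let $f_1,\dots,f_d$ be Laurent polynomials in $d$ variables with fixed supports, generic complex coefficients, and Newton polytopes $P_1,\dots,P_d$. Then they have exactly $V(P_1,\dots,P_d)$ common zeros in $(\C\setminus\{0\})^d$, where $V$ is the normalized mixed volume.
\end{thm}

Esterov and Gusev \cite{EG15,EG16} proposed to describe the systems with a prescribed number $m$ of solutions, that is, the tuples $\bP=(P_1,\dots,P_d)$ of lattice polytopes with $V(\bP)=m$. Two tuples are \emph{equivalent} if they differ by a common unimodular map, a permutation, and lattice translations of the individual polytopes. The corresponding systems are called \emph{monomially equivalent}.

A tuple is \emph{irreducible} if the sum of any $k$ of its members has dimension greater than $k$, for $1\le k<d$. For any other tuple of positive mixed volume, the mixed volume factors into mixed volumes in smaller dimensions. Esterov \cite{Est19} proved that for given $d$ and $m$ there are finitely many classes of irreducible tuples. Each irreducible tuple is contained in a \emph{maximal} one, in which no member can be replaced by a larger lattice polytope without increasing the mixed volume.

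\begin{ex}\label{E:simplex}
Let $\Delta_d=\conv(0,e_1,\dots,e_d)$, and let $P\subseteq m\Delta_d$ be a $d$-dimensional lattice polytope that meets every facet of $m\Delta_d$. The tuple $(\Delta_d,\dots,\Delta_d,P)$ is irreducible and has mixed volume $m$. It describes a line meeting a hypersurface of degree $m$. All these tuples lie in the single maximal tuple $(\Delta_d,\dots,\Delta_d,m\Delta_d)$, whose last member has normalized volume $m^d$.
\end{ex}

The classification therefore takes the following form, in which it was studied by Averkov, Borger and Soprunov \cite{ABS21}.

\begin{enumprob}\label{Prob}
Given $d$ and $m$, list the equivalence classes of maximal irreducible $d$-tuples of lattice polytopes in $\R^d$ of mixed volume $m$.
\end{enumprob}

Let $N_d(m)$ be the number of these classes. Esterov and Gusev showed that $N_d(1)=1$ \cite{EG15} and treated $d=2$, $m\le4$ \cite{EG16}. The authors of \cite{ABS21} designed an algorithm for $d\le3$ and obtained the following values.
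\begin{center}
\begin{tabular}{|c|cccccccccc|}
\hline
$m$&1&2&3&4&5&6&7&8&9&10\\ \hline
$N_2(m)$&1&3&6&13&18&38&46&87&118&202\\
$N_3(m)$&1&7&21&92&&&&&&\\ \hline
\end{tabular}
\end{center}

In higher dimensions, the earlier estimates go through the volume of $P_1+\dots+P_d$. For full-dimensional polytopes, Esterov's argument bounds this volume by $O(m^{2^d})$, and the optimal order $m^d$ was found in \cite{ABS20}. By a theorem of Lagarias and Ziegler \cite{LZ91}, a lattice polytope of normalized volume $v$ fits into a cube of side $dv$. In view of Example~\ref{E:simplex}, this route cannot give a cube of side less than $d(m+d-1)^d$.

Restricted to tuples $(P,\dots,P)$, the growth of $N_d(m)$ is Arnold's problem \cite{Arn80} on the number of lattice polytopes of a given volume. Put
\[
\alpha_d=\frac{d-1}{d+1}.
\]
After work of Konyagin and Sevast'yanov \cite{KS84} and of B\'ar\'any and Pach \cite{BP92}, B\'ar\'any and Vershik \cite{BV92} proved that there are $\exp(\Theta(v^{\alpha_d}))$ classes of $d$-dimensional lattice polytopes of volume at most $v$. Together with \cite{ABS20}, this bounds the number of full-dimensional tuples of mixed volume $m$ by $\exp(O(m^{d\alpha_d}))$. We know of no better earlier estimate for maximal tuples in general dimension.

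\subsection{Our results}

From now on $d\ge2$. We write $f\ll g$ or $f=O(g)$ if $f\le Cg$ with $C$ depending only on $d$. We write $f\asymp g$ if $f\ll g\ll f$ for all sufficiently large $m$. The members of a tuple need not be full-dimensional.

The first result is a form of Esterov's finiteness theorem in which the bound does not depend on the dimension.

\begin{thm}[Bounding cube]\label{T:cube}
Every irreducible $d$-tuple of lattice polytopes of mixed volume $m$ is equivalent to a tuple of polytopes contained in $[0,2m-1]^d$.
\end{thm}

Example~\ref{E:simplex} shows that side $m$ is necessary. We do not know whether it is sufficient. For $d=3$ and $m=4$ the theorem gives side $7$, where the route through the Minkowski sum gives at least $648$.

Call a system \emph{reduced} if the differences of exponents within the individual supports together generate $\Z^d$. By \cite{Est19}, a reduced irreducible generic system is solvable by radicals exactly when it has at most four solutions. Theorems~\ref{T:BKK} and~\ref{T:cube} thus have the following consequence.

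\begin{cor}
An irreducible generic sparse system with $m$ solutions is monomially equivalent to a polynomial system of degree at most $2m-1$ in each variable. If the system is reduced and solvable by radicals, degree $7$ suffices, in any number of variables.
\end{cor}

Our main result determines the size of the classification.

\begin{thm}[Number of maximal tuples]\label{T:count}
For every $d\ge2$,
\[
\log N_d(m)\asymp m^{\frac{d-1}{d+1}}.
\]
\end{thm}

The lower bound is supplied by the tuples $(P,\dots,P)$ and follows from \cite{BY14}. The upper bound is new. It says that on the logarithmic scale there are, up to a constant factor, no more maximal tuples of mixed volume $m$ than single polytopes of volume $m$, although the members of a maximal tuple can have volume $m^d$. The proof is constructive.

\begin{thm}[Enumeration]\label{T:algo}
For every fixed $d$, Enumeration Problem~\ref{Prob} can be solved deterministically in time $\exp(O(m^{\alpha_d}))$, and hence in time polynomial in $N_d(m)$.
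\end{thm}

Both theorems rest on a short description of maximal tuples.

\begin{thm}[Structure of maximal tuples]\label{T:ineq}
For every maximal irreducible tuple $\bP$ of mixed volume $m$ there are a set $U\subset\Z^d$ with $|U|\ll m^{\alpha_d}$ and integers $\beta_{i,u}$ such that
\[
P_i\cap\Z^d=\{x\in\Z^d:\la u,x\ra\le\beta_{i,u}\text{ for all }u\in U\},\qquad i=1,\dots,d.
\]
\end{thm}

This is a mixed analogue of Andrews' theorem \cite{And63} in its version for facets, see \cite{BL98}. The exponent is optimal, and the analogous statement for vertices is false (Remarks~\ref{R:sharp} and~\ref{R:vertices}).

The next theorem measures what is saved by passing to maximal tuples. It also shows that the worst-case order $m^d$ for the volume of the Minkowski sum is far from typical among them.

\begin{thm}\label{T:further}
\leavevmode
\begin{enumerate}[label={\rm(\arabic*)}]
\item The number $I_d(m)$ of classes of all irreducible $d$-tuples of mixed volume $m$ satisfies $\log I_d(m)\asymp m^{d\alpha_d}$.
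\item There are $c,C>0$, depending only on $d$, such that for large $m$ all but a fraction $\exp(-cm^{\alpha_d})$ of the $N_d(m)$ maximal classes satisfy $\Vol(P_1+\dots+P_d)\le Cm$.
\end{enumerate}
\end{thm}

Finally, Theorem~\ref{T:CI} extends the count to complete intersections of any codimension $k$, with the Euler characteristic in place of the number of solutions. The case $k=1$ is the theorem of B\'ar\'any and Vershik.

The main obstacle is that maximality is a circular condition. Each $P_i$ is cut out by normals that depend on the other $d-1$ polytopes \cite[Section~3]{ABS21}, and these may be large. We break the circle by showing that the partial sums $P_1,\ P_1+P_2,\ \dots,\ P_1+\dots+P_{d-1}$ determine one set of normals that serves all $d$ polytopes. If the polytopes are ordered by a suitable notion of size, these normals have small total length. We count the possible sets of normals in the manner of \cite{BV92}. To count the right-hand sides we use Bronshtein's estimate for the metric entropy of convex sets.

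Section~\ref{S:cube} proves Theorem~\ref{T:cube}, and Section~\ref{S:frames} constructs the ordering. Sections~\ref{S:max}, \ref{S:count} and~\ref{S:algo} treat structure, counting and enumeration. Section~\ref{S:CI} deals with complete intersections.

\section{Basic notions and background results}

\subsection{Notation}

We write $[k]=\{1,\dots,k\}$. The normalized volume $\Vol$ in $\R^d$ is $d!$ times the Euclidean one. For a non-empty compact convex set $K$ and $u\in\R^d$, let $h_K(u)=\max_{x\in K}\la u,x\ra$, and let $K^u$ be the face on which this maximum is attained. Then $(K+L)^u=K^u+L^u$. Facets of a polytope are taken relative to its affine hull. The tuple obtained from $\bP$ by deleting $P_j$ is denoted by $\bP_{\hat\jmath}$.

\subsection{Mixed volumes and mixed area measures}

The following facts can be found in \cite[Sections~5.1 and~7.3]{Sch14} and, in lattice normalization, in \cite[Section~2]{ABS21}.

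The mixed volume is symmetric, Minkowski linear, translation invariant and monotone. It is an integer on lattice polytopes, $V(K,\dots,K)=\Vol(K)$, and
\[
V([0,z_1],\dots,[0,z_d])=|\det(z_1,\dots,z_d)|.
\]
It satisfies the Aleksandrov--Fenchel inequality
\[
V(K,L,K_3,\dots,K_d)^2\ge V(K,K,K_3,\dots,K_d)\,V(L,L,K_3,\dots,K_d).
\]
A family $(K_i)$ is \emph{non-degenerate} if $\dim\sum_{i\in I}K_i\ge|I|$ for every non-empty set $I$ of indices. Equivalently, one can choose linearly independent vectors $z_i\in K_i-K_i$. A $d$-tuple has positive mixed volume exactly when it is non-degenerate. In particular, irreducible tuples have positive mixed volume.

Lattice polytopes $K_1,\dots,K_{d-1}$ have a \emph{mixed area measure} $S=S_{K_1,\dots,K_{d-1}}$. It is a finitely supported function from the primitive vectors of $\Z^d$ to $\Z_{\ge0}$, and for every polytope $L$
\begin{equation}\label{eq:S}
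V(L,K_1,\dots,K_{d-1})=\sum_u h_L(u)S(u).
\end{equation}
A primitive vector $u$ lies in $\supp S$ exactly when $(K_1^u,\dots,K_{d-1}^u)$ is non-degenerate.

For a $d$-dimensional lattice polytope $P$, the support of $S_{P,\dots,P}$ consists of the primitive outer facet normals of $P$. Hence
\begin{equation}\label{eq:strict}
V(P',P,\dots,P)>\Vol(P)\qquad\text{for every polytope }P'\supsetneq P,
\end{equation}
and the tuple $(P,\dots,P)$ is maximal.

\subsection{Results on lattices and convex sets}

\begin{thm}\label{T:known}
Let $n\ge2$. The implied constants below depend only on $n$.
\begin{enumerate}[label={\rm(\alph*)}]
\item {\rm(Hermite, see \cite[Section~6.2]{Sch86})} A lattice of determinant $\rho$ in $\R^n$ has a basis whose Euclidean lengths have product at most $(4/3)^{n(n-1)/4}\rho$.
\item {\rm(Bronshtein \cite{Bro76})} For $0<\varepsilon\le1$ there is a family of at most $\exp(O(\varepsilon^{-(n-1)/2}))$ compact convex sets such that every non-empty compact convex subset of $[0,1]^n$ is within Hausdorff distance $\varepsilon$ of one of them.
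\item {\rm(B\'ar\'any--Vershik \cite{BV92})} Up to affine unimodular maps, there are at most $\exp(O(v^{\alpha_n}))$ full-dimensional lattice polytopes in $\R^n$ of normalized volume at most $v$.
\item {\rm(B\'ar\'any--Yuan \cite{BY14})} For some $c_n>0$ and all large integers $v$, at least $\exp(c_nv^{\alpha_n})$ of these classes have normalized volume exactly $v$.
\item {\rm(B\'ar\'any--Larman \cite{BL98})} For large $r$, the number of vertices of $\conv\{x\in\Z^n:|x|_2\le r\}$ is of order $r^{n\alpha_n}$.
\end{enumerate}
\end{thm}

The upper bound in Theorem~\ref{T:count} uses only (a) and (b).

\section{A bounding cube for irreducible tuples}\label{S:cube}

Let $\bP$ be an irreducible tuple of mixed volume $m$. Put
\[
Q=P_1+\dots+P_d,\qquad \delta_j=V(Q,\bP_{\hat\jmath})\ge m.
\]
The first lemma is a strict form of a special case of \cite[Lemma~5.1]{BGL18}. That inequality is also the main tool of \cite{ABS20}.

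\begin{lem}\label{L:exchange}
For all $i,j\in[d]$ we have $V(P_i,\bP_{\hat\jmath})<2m\,\delta_j/\delta_i$.
\end{lem}

\begin{proof}
Let $a=V(P_i,\bP_{\hat\jmath})$. The claim is clear if $i=j$ or $a=0$, so assume otherwise. Let $V'(K,L)$ be the mixed volume of $K$, $L$ and the $d-2$ polytopes $P_l$ with $l\ne i,j$. Then
\[
V'(P_i,P_i)=a,\quad V'(P_i,P_j)=m,\quad V'(P_i,Q)=\delta_j,\quad V'(P_j,Q)=\delta_i,\quad V'(Q,Q)\ge m.
\]
Apply the Aleksandrov--Fenchel inequality to $P_i$ and $L=(\delta_j/m)P_j+Q$. It gives
\[
4\delta_j^2=V'(P_i,L)^2\ge a\,V'(L,L)\ge a\Big(\frac{2\delta_i\delta_j}{m}+m\Big)>\frac{2a\,\delta_i\delta_j}{m}.\qedhere
\]
\end{proof}

\begin{lem}\label{L:basis}
For each $j\in[d]$ there is a basis $b_1,\dots,b_d$ of $\Z^d$ such that
\[
|\la b_l,z\ra|\le V([0,z],\bP_{\hat\jmath})\qquad\text{for all }l\in[d]\text{ and }z\in\R^d.
\]
\end{lem}

\begin{proof}
Let $S$ be the mixed area measure of $\bP_{\hat\jmath}$. By \eqref{eq:S},
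\begin{equation}\label{eq:segment}
V([0,z],\bP_{\hat\jmath})=\sum_u\max\{0,\la u,z\ra\}\,S(u).
\end{equation}
Since $\bP$ is irreducible, $([0,z],\bP_{\hat\jmath})$ is non-degenerate for every $z\ne0$. So no non-zero vector is orthogonal to $\supp S$, and we can choose linearly independent $u_1,\dots,u_d\in\supp S$.

Choose $b_1,\dots,b_d$ such that, for every $l$, the vectors $b_1,\dots,b_l$ form a basis of the lattice $\Z^d\cap\operatorname{span}(u_1,\dots,u_l)$. Write $b_l=\sum_{a\le l}c_{la}u_a$. As $u_l$ is an integer combination of $b_1,\dots,b_l$, the number $1/c_{ll}$ is an integer. After changing the sign of $b_l$ if necessary and subtracting integer multiples of $u_1,\dots,u_{l-1}$, we have $0\le c_{la}\le1$ for all $a\le l$. Then
\[
\la b_l,z\ra\le\sum_{a\le l}\max\{0,\la u_a,z\ra\}\le V([0,z],\bP_{\hat\jmath}),
\]
by \eqref{eq:segment} and $S(u_a)\ge1$. Replacing $z$ by $-z$ does not change the right-hand side.
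\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cube}]
Choose $j$ with $\delta_j$ minimal. By Lemma~\ref{L:exchange} and integrality, $V(P_i,\bP_{\hat\jmath})\le2m-1$ for all $i$. Take the basis of Lemma~\ref{L:basis}. If $z\in P_i-P_i$, then $P_i$ contains a translate of $[0,z]$, so $|\la b_l,z\ra|\le 2m-1$ by monotonicity. The unimodular map $x\mapsto(\la b_1,x\ra,\dots,\la b_d,x\ra)$ therefore sends each $P_i$ into a lattice translate of $[0,2m-1]^d$.
\end{proof}

\section{Ordering the polytopes by size}\label{S:frames}

The cube has volume of order $m^d$, which is too large for counting maximal tuples. We now enclose the $P_i$ in homothetic boxes whose mixed volume is only $O(m)$.

\begin{defn}
A \emph{frame} is a pair $(\lambda,w)$ of vectors in $\R^d$, with entries in $\{2^a:a\in\Z\}$, such that
\[
\lambda_1\le\dots\le\lambda_d,\qquad w_1\ge\dots\ge w_d=1,\qquad \lambda_kw_{k+1}\ge1\quad(k\in[d-1]).
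\]
Its \emph{size} is $M=\prod_{k=1}^d\lambda_kw_k$, and its \emph{box} is $B=[0,w_1]\times\dots\times[0,w_d]$. A tuple $\bP$ \emph{fits} the frame if $P_i\subseteq\lambda_iB$ for all $i$.
\end{defn}

The definition and the identity $M=\lambda_dw_1\prod_{k<d}\lambda_kw_{k+1}$ give
\begin{equation}\label{eq:frame}
\lambda_kw_k\ge1\quad(k\in[d]),\qquad \lambda_dw_1\le M.
\end{equation}
In particular $\lambda_d\ge1$, and all entries of the frame lie in $[1/M,M]$. So there are at most $(1+2\log_2M)^{2d}$ frames of size at most $M$.

\begin{prop}\label{P:frame}
There is a computable constant $C_0=C_0(d)$ such that every irreducible tuple of mixed volume $m$ is equivalent to a tuple that fits a frame of size at most $C_0m$.
\end{prop}

\begin{proof}
Choose $v_i\in P_i-P_i$ maximizing $\rho=|\det(v_1,\dots,v_d)|$. We first show that
\begin{equation}\label{eq:rho}
m\le(2d)^d\rho.
\end{equation}
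For each $i$, choose $\dim P_i$ vectors $z_{ia}\in P_i-P_i$ that span a parallelepiped of largest $(\dim P_i)$-dimensional volume. By Cramer's rule, $P_i-P_i\subseteq\sum_a[-z_{ia},z_{ia}]$. The mixed volume of these $d$ sums of segments is at least $m$. It expands into at most $d^d$ terms, each at most $2^d\rho$. This proves \eqref{eq:rho}.

Put $\lambda_i=1/\delta_i$, and let $A$ be the matrix with columns $(2m\delta_j/\rho)v_j$. If $z=\sum_j\zeta_jv_j$ lies in $P_i-P_i$, then monotonicity and Lemma~\ref{L:exchange} give
\[
|\zeta_j|\,\rho=|\det(v_1,\dots,v_{j-1},z,v_{j+1},\dots,v_d)|\le V(P_i,\bP_{\hat\jmath})<2m\delta_j\lambda_i.
\]
Together with \eqref{eq:rho}, this shows that
\begin{equation}\label{eq:common}
P_i-P_i\subseteq\lambda_iA[-1,1]^d,\qquad \lambda_1\cdots\lambda_d\,|\det A|=(2m/\rho)^d\rho\ll m.
\end{equation}

Apply Theorem~\ref{T:known}(a) to the lattice $A^\top\Z^d$. We get a basis $b_1,\dots,b_d$ of $\Z^d$ for which the numbers $w_l=|A^\top b_l|_1$ have product $\ll|\det A|$. By \eqref{eq:common}, $|\la b_l,z\ra|\le\lambda_iw_l$ for $z\in P_i-P_i$. Use the forms $\la b_l,\cdot\ra$ as coordinates, and renumber the polytopes and the coordinates so that $\lambda$ is non-decreasing and $w$ is non-increasing. After lattice translations,
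\[
P_i\subseteq\prod_{l=1}^d[0,\lambda_iw_l],\qquad \prod_{k=1}^d\lambda_kw_k\ll m.
\]

Suppose that $\lambda_kw_{k+1}<1$ for some $k<d$. Then the last $d-k$ coordinates of all vertices of $P_1,\dots,P_k$ vanish, so $\dim(P_1+\dots+P_k)\le k$. This contradicts irreducibility.

Finally, multiply $\lambda$ and divide $w$ by $w_d$, and round all entries up to powers of two. The result is a frame, and rounding increases the size by a factor of at most $4^d$.
\end{proof}

\begin{rem}
An inclusion of the form \eqref{eq:common} can also be deduced from Gurvits' inequality between the mixed volume and the capacity of the volume polynomial \cite{Gur09}.
\end{rem}

\section{Describing maximal tuples by inequalities}\label{S:max}

\subsection{A common set of normals}

For an irreducible tuple $\bP$, put $Q_k=P_1+\dots+P_k$ and
\[
X_k=\{u\in\R^d:\dim Q_l^u\ge l\text{ for all }l\in[k]\},\qquad 0\le k\le d-1.
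\]
Thus $X_0=\R^d$. Let $U(\bP)$ be the set of primitive vectors in $X_{d-1}$. The lattice polytope $Q_{d-1}$ has dimension $d$, so every non-zero vector in $X_{d-1}$ is one of its facet normals. Hence $U(\bP)$ is finite, and $X_{d-1}$ consists of the non-negative multiples of its elements.

\begin{prop}\label{P:normals}
Let $\bP$ be irreducible and $i\in[d]$. Suppose that $x\in\Z^d$ satisfies
\begin{equation}\label{eq:x}
\la u,x\ra\le h_{P_i}(u)
\end{equation}
for all $u\in U(\bP)$, and let $P_i'=\conv(P_i\cup\{x\})$. Then, for all lattice polytopes $K_{i+1},\dots,K_d$,
\[
V(P_1,\dots,P_{i-1},P_i',K_{i+1},\dots,K_d)=V(P_1,\dots,P_{i-1},P_i,K_{i+1},\dots,K_d).
\]
\end{prop}

\begin{proof}
We show by descending induction on $k=d-1,\dots,i-1$ that \eqref{eq:x} holds on $X_k$. For $k=d-1$ this is the hypothesis. Assume it for some $k\ge i$, and let $u\in X_{k-1}$.

The normal cone of the face $Q_k^u$ of $Q_k$ is generated by outer normals of the facets containing that face and by the vectors orthogonal to $Q_k-Q_k$. Since $\dim Q_k\ge k+1$, we can therefore write $u=v_1+\dots+v_q$ with
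\[
Q_k^{v_a}\supseteq Q_k^u\qquad\text{and}\qquad\dim Q_k^{v_a}\ge\dim Q_k-1\ge k .
\]
A sum of points $p_l\in P_l$, $l\in[k]$, maximizes a linear form on $Q_k$ exactly when each $p_l$ maximizes it on $P_l$. So $P_l^{v_a}\supseteq P_l^u$ for all $l\in[k]$. It follows that $Q_l^{v_a}\supseteq Q_l^u$ for $l<k$, and thus $v_a\in X_k$. Now take $p\in P_i^u$. As $i\le k$, the point $p$ lies in every $P_i^{v_a}$, and
\[
\la u,x\ra=\sum_a\la v_a,x\ra\le\sum_ah_{P_i}(v_a)=\sum_a\la v_a,p\ra=h_{P_i}(u).
\]
This completes the induction.

We have shown that $h_{P_i'}=h_{P_i}$ on $X_{i-1}$. If $u$ lies in the support of the mixed area measure of $P_1,\dots,P_{i-1},K_{i+1},\dots,K_d$, then $(P_1^u,\dots,P_{i-1}^u)$ is non-degenerate, so $u\in X_{i-1}$. The claim follows from \eqref{eq:S}.
\end{proof}

Taking $K_l=P_l$ gives the following description.

\begin{cor}\label{C:hull}
If $\bP$ is maximal and irreducible, then for every $i\in[d]$
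\[
P_i\cap\Z^d=\{x\in\Z^d:\la u,x\ra\le h_{P_i}(u)\text{ for all }u\in U(\bP)\}.
\]
\end{cor}

\subsection{The total length of the normals}

Fix a frame $(\lambda,w)$ of size $M$, and put $\|u\|=\sum_lw_l|u_l|$. Let $Z_j$ be the set of primitive vectors whose first non-zero coordinate is the $j$-th one. In particular, $Z_d=\{\pm e_d\}$. For $j\in[d-1]$, put
\[
\Lambda_j=\lambda_j\cdots\lambda_{d-1},\qquad W_j=w_j\cdots w_d,\qquad s_j=\Lambda_jW_j.
\]
Note that the largest scale $\lambda_d$ does not occur in $s_j$. Let $C_1=2^d(d!)^2$.

\begin{defn}
A set $U$ of primitive vectors is \emph{light} if $\sum_{u\in U\cap Z_j}\|u\|\le C_1s_j$ for all $j\in[d-1]$.
\end{defn}

\begin{prop}\label{P:light}
If an irreducible tuple $\bP$ fits the frame, then $U(\bP)$ is light.
\end{prop}

\begin{proof}
Fix $j\in[d-1]$ and put $n=d-j+1$. Let $\pi:\R^d\to\R^n$ be the projection to the last $n$ coordinates. It maps $Z_j$ injectively to primitive vectors, and $\la u,z\ra=\la\pi u,\pi z\ra$ for $u\in Z_j$. For $J\subseteq[d-1]$ with $|J|=n-1$, let $S_J$ be the mixed area measure of $(\pi Q_k)_{k\in J}$ in $\R^n$.

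Let $u\in U(\bP)\cap Z_j$. Since $\dim Q_k^u\ge k$, we can successively choose linearly independent $z_k\in Q_k^u-Q_k^u$ for $k\in[d-1]$. They span $u^\perp$, so their images span $(\pi u)^\perp\subset\R^n$. Hence the vectors $\pi z_k$, $k\in J$, are independent for some $J$ of cardinality $n-1$. As $\pi(Q_k^u)=(\pi Q_k)^{\pi u}$, we get $S_J(\pi u)\ge1$.

The box $B'=\pi B-\pi B$ is a translate of $2\,\pi B$ and satisfies $h_{B'}(\pi u)=\|u\|$ for $u\in Z_j$. Also $Q_k\subseteq k\lambda_kB$. By \eqref{eq:S} and monotonicity,
\[
\sum_{u\in U(\bP)\cap Z_j}\|u\|\le\sum_JV\big(B',(\pi Q_k)_{k\in J}\big)\le\sum_J2\,n!\,W_j\prod_{k\in J}k\lambda_k .
\]
There are at most $2^{d-1}$ sets $J$. Each has $d-j$ elements, so $\prod_{k\in J}k\lambda_k\le d!\,\Lambda_j$. Thus the sum is at most $C_1s_j$.
\end{proof}

\subsection{The number of normals}

For $j\in[d-1]$ and $n=d-j+1$, define
\begin{equation}\label{eq:param}
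t_j=\frac{\lambda_d}{\Lambda_j^{1/(n-1)}},\qquad \nu_j=\Big(\frac{\lambda_ds_j}{t_j}\Big)^{\alpha_n},\qquad r_j=\frac{s_j}{\nu_j}.
\end{equation}
Here $t_j$ compares the largest scale with the geometric mean of $\lambda_j,\dots,\lambda_{d-1}$. The numbers $\nu_j$ and $r_j$ play the roles of the cardinality of a light subset of $Z_j$ and the length of its elements.

\begin{lem}\label{L:param}
Let $j\in[d-1]$ and $n=d-j+1$.
\begin{enumerate}[label={\rm(\alph*)}]
\item We have $t_j\ge1$ and $1\le\nu_j\le(M/t_j)^{\alpha_n}$.
\item For every $y>0$, at most $3^ny^n\nu_j$ vectors $u\in Z_j$ satisfy $\|u\|\le yr_j$.
\item If $U$ is light, then $|U\cap Z_j|\le(3^n+C_1)\nu_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\lambda_j\le\Lambda_j^{1/(n-1)}\le\lambda_d$, so $t_j\ge1$. By \eqref{eq:frame}, $\lambda_ds_j=\prod_{k\ge j}\lambda_kw_k\le M$. Moreover,
\[
\frac{\lambda_ds_j}{t_j}=\Lambda_j^{n/(n-1)}W_j\ge\lambda_jw_j\prod_{k=j}^{d-1}\lambda_kw_{k+1}\ge1.
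\]

(b) The last display gives $\nu_j^{n+1}=\Lambda_j^nW_j^{n-1}=s_j^n/W_j$, that is, $r_j^n=\nu_jW_j$. Every $u\in Z_j$ has $\|u\|\ge w_j$, so we may assume $yr_j\ge w_j$. Then for each $l\ge j$ the coordinate $u_l$ takes at most $1+2yr_j/w_l\le3yr_j/w_l$ values. The product of these bounds is $3^ny^n\nu_j$.

(c) By (b), at most $3^n\nu_j$ elements have $\|u\|\le r_j$. By lightness, there are at most $C_1s_j/r_j=C_1\nu_j$ others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ineq}]
The statement is invariant under equivalence. By Proposition~\ref{P:frame} we may assume that $\bP$ fits a frame of size $M\le C_0m$. Take $U=U(\bP)$ and apply Corollary~\ref{C:hull}. Proposition~\ref{P:light} and Lemma~\ref{L:param} give $|U|\ll\sum_j\nu_j\ll M^{\alpha_d}$, since $\alpha_n$ increases with $n$.
\end{proof}

\begin{rem}\label{R:sharp}
The exponent is optimal, by a hiding set argument as in \cite{KW15}. Let $P$ be the convex hull of the points $(y,z)\in\{0,\dots,a\}^{d-1}\times\Z$ with $|y|_2^2\le z\le da^2$. Then $(P,\dots,P)$ is maximal and has mixed volume $\ll a^{d+1}$. Consider the points $(y,|y|_2^2-1)$, where $y\in\{0,\dots,a\}^{d-1}$ has even coordinates. None lies in $P$, but the midpoint of any two does. So an inequality valid on $P$ excludes at most one of them, and at least $(a/2)^{d-1}$ inequalities are needed.
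\end{rem}

\begin{rem}\label{R:vertices}
Let $G$ be the convex hull of the lattice points in the disc of large radius $r$ about the origin, and consider the tuple $([0,1]^4,[0,1]^4,G\times G,G\times G)$. For each facet normal of a member, the corresponding faces of the other three members have dimensions at least $2$, $2$ and $3$, in some order. So this normal lies in the support of their mixed area measure, and the tuple is maximal by \eqref{eq:S}. Its mixed volume is $m\ll r^2$, while $G\times G$ has $\gg r^{4/3}\gg m^{2/3}$ vertices. Since $\alpha_4=3/5$, Andrews' bound on vertices does not extend to maximal tuples.
\end{rem}

\section{Counting tuples}\label{S:count}

\subsection{Tight systems}

Fix a frame $(\lambda,w)$ with size $M$ and box $B$.

\begin{defn}
A \emph{tight system} is a subset of $\Z^d\times\Z$ of the form
\[
T=\{(u,h_L(u)):u\in U\},
\]
where $U$ is light and $L\subseteq\lambda_dB$ is a non-empty compact convex set. We put
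\[
P(T)=\conv\{x\in\lambda_dB\cap\Z^d:\la u,x\ra\le\beta\text{ for all }(u,\beta)\in T\}.
\]
\end{defn}

By Corollary~\ref{C:hull} and Proposition~\ref{P:light}, every maximal irreducible tuple that fits the frame has the form
\begin{equation}\label{eq:form}
(P(T_1),\dots,P(T_d))
\end{equation}
with tight systems $T_1,\dots,T_d$. Indeed, one takes $U=U(\bP)$ and $L=P_i$ for $T_i$.

Recording each inequality separately would cost an extra factor $\log M$ in the exponent. The next proposition avoids this loss. Note that $\alpha_1=0$.

\begin{prop}\label{P:tight}
The number $\tau$ of tight systems of the frame satisfies
\[
\log\tau\ll\frac{1+\log t_1}{t_1^{\alpha_d}}\,M^{\alpha_d}+M^{\alpha_{d-1}}+\log M .
\]
In particular, $\log\tau\ll M^{\alpha_d}$.
\end{prop}

\begin{proof}
A tight system is determined by its intersections with the sets $Z_j\times\Z$, and we count these separately. For $j=d$ there are at most $(M+2)^2$ possibilities, since $Z_d=\{\pm e_d\}$ and $\lambda_dw_d\le M$. Now fix $j<d$, put $n=d-j+1\ge2$, and drop the index $j$ from $s,t,\nu,r$.

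\emph{The normals.} The set $U_j=U\cap Z_j$ satisfies $\sum_{u\in U_j}\|u\|/r\le C_1\nu$. It therefore contributes a term of size at least $e^{-C_1\nu}$ to the expansion of $\prod_{u\in Z_j}(1+e^{-\|u\|/r})$. By Lemma~\ref{L:param}(b), the logarithm of this product is at most
\[
\sum_{u\in Z_j}e^{-\|u\|/r}=\int_0^\infty\big|\{u\in Z_j:\|u\|\le yr\}\big|\,e^{-y}\,dy\le3^nn!\,\nu.
\]
So there are at most $\exp(O(\nu))$ possible sets $U_j$.

\emph{The right-hand sides.} Fix $U_j$. Let $\pi$ be the projection to the last $n$ coordinates, and let $D=\operatorname{diag}(w_j,\dots,w_d)$. For $L\subseteq\lambda_dB$, write $\pi L=\lambda_dDL_0$ with $L_0\subseteq[0,1]^n$. For $u\in Z_j$ we have
\[
h_L(u)=\lambda_d\,h_{L_0}(D\pi u),\qquad |D\pi u|_2\le\|u\|.
\]
Apply Theorem~\ref{T:known}(b) with $\varepsilon=\nu^{-2/(n-1)}\le1$. This gives a family of at most $\exp(O(\nu))$ sets, one of which, say $L_1$, is within distance $\varepsilon$ of $L_0$. By \eqref{eq:param},
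\[
\lambda_d\,\varepsilon\,r=\lambda_d\,s\,\nu^{-1/\alpha_n}=t .
\]
Consequently,
\[
\big|h_L(u)-\lambda_dh_{L_1}(D\pi u)\big|\le\lambda_d\,\varepsilon\|u\|=t\,\|u\|/r .
\]
Given $L_1$, the integer $h_L(u)$ thus takes at most $1+2t\|u\|/r\le t\,e^{2\|u\|/r}$ values. The product of these bounds over $u\in U_j$ is at most $t^{|U_j|}e^{2C_1\nu}$, and $|U_j|\ll\nu$ by Lemma~\ref{L:param}(c).

Altogether, the logarithm of the number of possibilities for $T\cap(Z_j\times\Z)$ is
\[
\ll\nu(1+\log t)\le\frac{1+\log t}{t^{\alpha_n}}\,M^{\alpha_n}.
\]
The fraction is bounded for $t\ge1$, because $\alpha_n\ge1/3$. For $j\ge2$ we have $\alpha_n\le\alpha_{d-1}$. Summing over $j$ proves the proposition.
\end{proof}

\subsection{Proofs of the counting theorems}

\begin{proof}[Proof of Theorem~\ref{T:count}]
By Proposition~\ref{P:frame}, each maximal irreducible class has a representative of the form \eqref{eq:form} for a frame of size at most $C_0m$. Proposition~\ref{P:tight} gives
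\[
N_d(m)\le\big(1+2\log_2(C_0m)\big)^{2d}\exp\big(O(m^{\alpha_d})\big)=\exp\big(O(m^{\alpha_d})\big).
\]
Conversely, by \eqref{eq:strict}, inequivalent $d$-dimensional lattice polytopes $P$ of volume $m$ give inequivalent maximal irreducible tuples $(P,\dots,P)$ of mixed volume $m$. Now apply Theorem~\ref{T:known}(d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:further}]
(1) The map $P\mapsto P+\Delta_d$ sends the lattice polytopes in $[0,2m-1]^d$ injectively to $d$-dimensional lattice polytopes in $[0,2m]^d$. By Theorem~\ref{T:known}(c), the latter fall into $\exp(O(m^{d\alpha_d}))$ classes. Each class has at most $(2m+1)^{d(d+1)}$ members in this cube, since an affine map is determined by the images of $d+1$ affinely independent vertices. The upper bound now follows from Theorem~\ref{T:cube}.

For the lower bound, let $m$ be large, $r=\lfloor m/(2d)\rfloor\ge2$, and $R=\conv\{x\in\Z^d:|x|_2\le r\}$. Let $Y$ be the set of vertices $y$ of $R$ such that $R^u=\{y\}$ for some $u$ with $u_1<0$. By symmetry, $Y$ contains at least half of the vertices. Hence $|Y|\gg m^{d\alpha_d}$ by Theorem~\ref{T:known}(e). For $Y'\subseteq Y$ and $q\in\Z_{\ge0}$, put
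\[
P=\conv(\Delta_d\cup Y'\cup\{qe_1\}).
\]
The vertices of $\Delta_d$ lie in $R$ and are not vertices of $R$. If $y\in Y\setminus Y'$ and $u$ is as above, then $\la u,qe_1\ra\le0<\la u,y\ra$, so $u$ strictly separates $y$ from $P$. Therefore $P\cap Y=Y'$.

By \eqref{eq:S},
\[
V(\Delta_d,\dots,\Delta_d,P)=h_P(e_1+\dots+e_d)+\sum_lh_P(-e_l).
\]
For $q=0$ this is at most $2dr\le m$. Only the first term depends on $q$, and it is the maximum of $q$ and a fixed integer. So some $q\le m$ gives mixed volume exactly $m$. We obtain $2^{|Y|}$ distinct irreducible tuples of mixed volume $m$ in $[-m,m]^d$.

An equivalence of such tuples is determined by a permutation, the images of $d$ independent vectors from $\bigcup_i(P_i-P_i)$, and the image of one vertex of each $P_i$. Hence each class contains at most $m^{O(1)}$ of them, and the lower bound follows.

(2) Choose $c>0$ with $\log N_d(m)\ge3cm^{\alpha_d}$ for large $m$. The fraction in Proposition~\ref{P:tight} tends to $0$ as $t_1\to\infty$. The other two terms, and the logarithm of the number of frames, are $o(m^{\alpha_d})$ for $M\le C_0m$. So there is $t_0=t_0(d)$ such that, for large $m$, the frames of size at most $C_0m$ with $t_1\ge t_0$ produce at most $\exp(2cm^{\alpha_d})$ tuples \eqref{eq:form}. Every remaining class has a representative that fits a frame with $M\le C_0m$ and $t_1<t_0$. For this representative,
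\[
\Vol(P_1+\dots+P_d)\le\Vol(d\lambda_dB)=d!\,d^d\,t_1^{d-1}M\ll m.\qedhere
\]
\end{proof}

\section{The enumeration algorithm}\label{S:algo}

In this section $d$ is fixed, and ``polynomial'' means bounded by a polynomial in $m$.

\begin{algo}[Enumeration of maximal irreducible $d$-tuples]\label{A:main}\leavevmode
\begin{enumerate}[label={\textbf{Step~\arabic*:}},leftmargin=2cm]
\item[\textbf{Input:}] $m\in\N$.
\item[\textbf{Output:}] One representative of each class of maximal irreducible $d$-tuples of mixed volume $m$.
\item List the frames of size at most $C_0m$.
\item For each frame, list its tight systems.
\item For each frame and each $d$-tuple of its tight systems, compute the polytopes \eqref{eq:form}. Keep the tuple if its members are non-empty and it is irreducible, of mixed volume $m$, and maximal.
\item Compare the remaining tuples in pairs, and keep one from each equivalence class.
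\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{T:algo}]
The algorithm is correct by Proposition~\ref{P:frame} and \eqref{eq:form}. By Proposition~\ref{P:tight}, it handles $\exp(O(m^{\alpha_d}))$ systems, tuples and pairs of tuples. It suffices to spend polynomial time on each of them.

\emph{Step 2.} A pair $(u,\beta)$ in a tight system satisfies $\max\{|u|_1,|\beta|\}\le\lambda_d\|u\|\le C_1M$. So all tight systems are subsets of a fixed set of polynomial size. Let $T$ be such a subset whose first entries are distinct and form a light set. Put
\[
L_T=\{x\in\lambda_dB:\la u,x\ra\le\beta\text{ for all }(u,\beta)\in T\}.
\]
Every set $L$ that witnesses the tightness of $T$ lies in $L_T$. Hence $T$ is tight exactly when $L_T$ is non-empty and $h_{L_T}(u)=\beta$ for all $(u,\beta)\in T$. This is decided by linear programming.

Subsets of tight systems are tight. We may therefore order the pairs and run a depth-first search from the empty system, appending only pairs later than those already present. The search visits each tight system once and performs polynomially many tests there. The approximating family of Theorem~\ref{T:known}(b) is never constructed.

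\emph{Step 3.} By \eqref{eq:frame}, the box $\lambda_dB$ lies in $[0,M]^d$. In fixed dimension, convex hulls, Minkowski sums, faces and volumes of lattice polytopes in this cube can be computed in polynomial time. By inclusion-exclusion, so can mixed volumes and mixed area measures.

By monotonicity and \eqref{eq:S}, the polytope $P_i$ can be enlarged without changing the mixed volume exactly when some $x\in\Z^d\setminus P_i$ satisfies $\la u,x\ra\le h_{P_i}(u)$ for all $u\in\supp S_{\bP_{\hat\imath}}$. Take a description of $P_i$ by integral inequalities $\la a,x\ra\le\gamma$. For each of them, test whether the preceding constraints together with $\la a,x\ra\ge\gamma+1$ have an integer solution. These are integer programs in $d$ variables, which are solvable in polynomial time \cite{Len83}.

\emph{Step 4.} An equivalence of two tuples induces an affine map between their Minkowski sums. This map is determined by the images of $d+1$ affinely independent vertices. So there are polynomially many candidates for the linear part. For each of them, test whether it is unimodular and matches the members up to order and translations.

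The total time is $\exp(O(m^{\alpha_d}))$, which is polynomial in $N_d(m)$ by Theorem~\ref{T:count}.
\end{proof}

\begin{rem}
The constants $C_0$ and $C_1$ are large, and we have not implemented Algorithm~\ref{A:main}. Theorem~\ref{T:algo} is a statement about asymptotic complexity. We make no claim that the algorithm competes with that of \cite{ABS21} for $d=3$ and small $m$.
\end{rem}

\section{Extension to complete intersections}\label{S:CI}

Let $k\in[d]$. For lattice polytopes $P_1,\dots,P_k$ in $\R^d$, put
\begin{equation}\label{eq:E}
E(P_1,\dots,P_k)=\sum_{\substack{a_1,\dots,a_k\ge1\\ a_1+\dots+a_k=d}}V(\underbrace{P_1,\dots,P_1}_{a_1},\dots,\underbrace{P_k,\dots,P_k}_{a_k}).
\end{equation}
By Khovanskii's formula \cite{Kho78}, a generic complete intersection in $(\C\setminus\{0\})^d$ with these Newton polytopes has Euler characteristic $(-1)^{d-k}E(P_1,\dots,P_k)$.

Call the $k$-tuple \emph{irreducible} if $Q=P_1+\dots+P_k$ has dimension $d$ and $\dim\sum_{i\in I}P_i>|I|$ whenever $1\le|I|<d$. Call it \emph{maximal} if replacing any member by a larger lattice polytope increases $E$. Equivalence is defined as before. For $k=d$ these are the earlier notions.

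\begin{thm}\label{T:CI}
For every $k\in[d]$, the number $N_{d,k}(m)$ of classes of maximal irreducible $k$-tuples with $E\le m$ satisfies $\log N_{d,k}(m)\asymp m^{\alpha_d}$.
\end{thm}

\begin{proof}
For a $d$-dimensional lattice polytope $P$, the $k$-tuple $(P,\dots,P)$ has $E=\binom{d-1}{k-1}\Vol(P)$. It is maximal by \eqref{eq:strict} and monotonicity. So the lower bound follows from Theorem~\ref{T:known}(d).

For the upper bound, extend a maximal irreducible $k$-tuple with $E\le m$ by $d-k$ copies of $Q$. The resulting $d$-tuple is irreducible. Expanding the copies of $Q$ shows that its mixed volume is at most $k^{d-k}E\le d^dm$. By Proposition~\ref{P:frame}, an equivalent tuple fits a frame of size at most $C_0d^dm$.

Suppose that a copy of $Q$ stands in position $a$ and one of the original polytopes stands in a later position $b$. Both have lattice translates in $\lambda_aB\subseteq\lambda_bB$, so we may exchange them and still fit the frame. Thus we may assume that $\bP=(P_1,\dots,P_d)$ fits the frame and that its first $k$ members represent the given class.

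Let $i\le k$, and let $x\in\Z^d$ satisfy \eqref{eq:x} for all $u\in U(\bP)$. Every term of \eqref{eq:E} contains $P_1,\dots,P_{i-1}$ among its arguments. By Proposition~\ref{P:normals}, we can replace the copies of $P_i$ in this term by $\conv(P_i\cup\{x\})$, one at a time, without changing its value. Maximality then gives $x\in P_i$. Since $U(\bP)$ is light, each of $P_1,\dots,P_k$ equals $P(T)$ for a tight system $T$ of the frame. Proposition~\ref{P:tight} and the bound on the number of frames complete the proof.
\end{proof}

\begin{thebibliography}{BGL18}

\bibitem[And63]{And63} G.~E. Andrews, \emph{A lower bound for the volume of strictly convex bodies with many boundary lattice points}, Trans. Amer. Math. Soc. 106 (1963), 270--279.

\bibitem[Arn80]{Arn80} V.~I. Arnold, \emph{Statistics of integral convex polygons}, Funct. Anal. Appl. 14 (1980), 79--81.

\bibitem[ABS20]{ABS20} G.~Averkov, C.~Borger, I.~Soprunov, \emph{Inequalities between mixed volumes of convex bodies: volume bounds for the Minkowski sum}, Mathematika 66 (2020), 1003--1027.

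\bibitem[ABS21]{ABS21} G.~Averkov, C.~Borger, I.~Soprunov, \emph{Classification of triples of lattice polytopes with a given mixed volume}, Discrete Comput. Geom. 66 (2021), 165--202.

\bibitem[BL98]{BL98} I.~B\'ar\'any, D.~G. Larman, \emph{The convex hull of the integer points in a large ball}, Math. Ann. 312 (1998), 167--181.

\bibitem[BP92]{BP92} I.~B\'ar\'any, J.~Pach, \emph{On the number of convex lattice polygons}, Combin. Probab. Comput. 1 (1992), 295--302.

\bibitem[BV92]{BV92} I.~B\'ar\'any, A.~M. Vershik, \emph{On the number of convex lattice polytopes}, Geom. Funct. Anal. 2 (1992), 381--393.

\bibitem[BY14]{BY14} I.~B\'ar\'any, L.~Yuan, \emph{Volumes of convex lattice polytopes and a question of V.~I. Arnold}, Acta Math. Hungar. 144 (2014), 119--131.

\bibitem[Ber75]{Ber75} D.~N. Bernstein, \emph{The number of roots of a system of equations}, Funct. Anal. Appl. 9 (1975), 183--185.

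\bibitem[BGL18]{BGL18} S.~Brazitikos, A.~Giannopoulos, D.-M. Liakopoulos, \emph{Uniform cover inequalities for the volume of coordinate sections and projections of convex bodies}, Adv. Geom. 18 (2018), 345--354.

\bibitem[Bro76]{Bro76} E.~M. Bronshtein, \emph{$\varepsilon$-entropy of convex sets and functions}, Siberian Math. J. 17 (1976), 393--398.

\bibitem[Est19]{Est19} A.~Esterov, \emph{Galois theory for general systems of polynomial equations}, Compos. Math. 155 (2019), 229--245.

\bibitem[EG15]{EG15} A.~Esterov, G.~Gusev, \emph{Systems of equations with a single solution}, J. Symbolic Comput. 68 (2015), 116--130.

\bibitem[EG16]{EG16} A.~Esterov, G.~Gusev, \emph{Multivariate Abel--Ruffini}, Math. Ann. 365 (2016), 1091--1110.

\bibitem[Gur09]{Gur09} L.~Gurvits, \emph{A polynomial-time algorithm to approximate the mixed volume within a simply exponential factor}, Discrete Comput. Geom. 41 (2009), 533--555.

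\bibitem[KW15]{KW15} V.~Kaibel, S.~Weltge, \emph{Lower bounds on the sizes of integer programs without additional variables}, Math. Program. 154 (2015), 407--425.

\bibitem[Kho78]{Kho78} A.~G. Khovanskii, \emph{Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. 12 (1978), 38--46.

\bibitem[KS84]{KS84} S.~V. Konyagin, K.~A. Sevast'yanov, \emph{A bound, in terms of its volume, for the number of vertices of a convex polyhedron when the vertices have integer coordinates}, Funct. Anal. Appl. 18 (1984), 11--13.

\bibitem[LZ91]{LZ91} J.~C. Lagarias, G.~M. Ziegler, \emph{Bounds for lattice polytopes containing a fixed number of interior points in a sublattice}, Canad. J. Math. 43 (1991), 1022--1035.

\bibitem[Len83]{Len83} H.~W. Lenstra, Jr., \emph{Integer programming with a fixed number of variables}, Math. Oper. Res. 8 (1983), 538--548.

\bibitem[Sch14]{Sch14} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

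\bibitem[Sch86]{Sch86} A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\end{thebibliography}

\end{document}
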